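\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper, textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mV}{{\mathcal V}}
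\newcommand{\bE}{{\mathbb E}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}_\wedge}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tel}{\mathrm{tel}}
\newcommand{\colim}{\mathrm{colim}}

\begin{document}

\title{A short proof of categorical Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heine's categorical Brown representability theorem identifies homology theories of $(\infty,\infty)$-categories with categorical spectra. We deduce it from two observations. An excisive functor lifts uniquely to spectra. The functor is spherical precisely if its lift is linear over the Gray smash product, and a linear functor is determined by its value on the zero sphere. One comma category supplies the coherence needed for both.

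The proof uses neither excisive approximations nor generators, and it gives the bioriented form of the theorem for general targets. We also settle the role of the filtered colimit axiom. It is redundant for theories valued in based $\infty$-categories, while for general targets it requires a hypothesis that cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

A spectrum $E$ determines a homology theory $X \mapsto \Omega^\infty(E \wedge X)$, from which it can be recovered by evaluating on spheres. Both constructions make sense for higher categories, once loops are replaced by endomorphisms and the smash product by the Gray smash product. Masuda \cite{Masuda} asked for axioms describing the functors that categorical spectra represent, and Heine \cite{Heine} found them. The represented functors are the reduced oriented functors that preserve filtered colimits, are excisive, and satisfy a further axiom called sphericity.

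In topology one compares a homology theory with a represented one by induction over cells. This is not available for higher categories, which are not generated under colimits by spheres. Heine develops instead a theory of excisive approximations of enriched functors and verifies an adjunction on generators. We show that the theorem has a more direct explanation.

\subsubsection*{Homology theories as linear functors}

Write $\mV$ for the monoidal category of based $\infty$-categories, and let $\mD$ be the target. An oriented functor $F: \mV \to \mD$ is a lax linear functor: it comes with assembly maps
$$F(X) \wedge Y \to F(X \wedge Y).$$
The proof consists of the diagram
$$ \Sp(\mD) \ \underset{\ev_{S^0}}{\overset{E \,\mapsto\, E \wedge (-)}{\rightleftarrows}} \ \Exc(\mV, \Sp(\mD)) \ \xrightarrow[\simeq]{\ \Omega^\infty_* \ } \ \Exc(\mV,\mD). $$
The adjunction on the left says that $\mV$ is the free $\mV$-module on one generator. The functor on the right is an equivalence because looping the values of an excisive functor is undone by suspending its argument. The counit of the composite adjunction is the map that appears in the sphericity axiom.

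The delicate point is that the Gray smash product is not symmetric. We have to know that the assembly map $F(X) \wedge S^2 \to F(X \wedge S^2)$ is itself an enriched transformation, naturally in $F$. This is clear for linear functors. We reduce to that case by observing that both projections from the comma category of a lax linear functor are linear.

\section{Main results}

The terms in the following statement are recalled in Sections \ref{foundations}, \ref{stability} and \ref{theories}. We write $\Exc(\mV,\mD)$ for the category of reduced excisive oriented functors and $\Fil\Exc(\mV,\mD)$ for the full subcategory of those that preserve small filtered colimits. The categorical homology theories form the full subcategory $\mH(\mD) \subset \Fil\Exc(\mV,\mD)$ of spherical functors. Evaluation on spheres is denoted by $\nu$.

\begin{theorem}[Theorem \ref{brown}]\label{main}
Let $\mD$ be a presentable differentiable bioriented category.
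\begin{enumerate}
\item The antioriented functor $\nu: \Exc(\mV,\mD) \to \Sp(\mD)$ refines to a bioriented functor with a fully faithful bioriented left adjoint
$$\Psi: E \mapsto \Omega^\infty(E \wedge (-)).$$
The essential image of $\Psi$ consists of the spherical functors.
\item Suppose that every $\Psi(E)$ preserves small filtered colimits. Then the adjunction restricts to $\Sp(\mD) \rightleftarrows \Fil\Exc(\mV,\mD)$, and $\Psi$ induces an equivalence of bioriented categories $\Sp(\mD) \simeq \mH(\mD)$.
\item The hypothesis of (2) holds if $\Omega: \mD \to \mD$ preserves small filtered colimits.
\end{enumerate}
\end{theorem}

For $\mD = \infty\Cat_*$ we obtain the following:

\begin{corollary}\label{maincor}
The functor $E \mapsto \Omega^\infty(E \wedge (-))$ is a bioriented equivalence from categorical spectra to categorical homology theories $\infty\Cat_* \to \infty\Cat_*$. Every reduced, excisive and spherical oriented endofunctor of $\infty\Cat_*$ preserves small filtered colimits.
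\end{corollary}

The conclusion of (2) is \cite[Theorem 6.5.3]{Heine}. There the hypothesis of (2) is part of the assertion, since $\Psi$ is stated to land in $\Fil\Exc(\mV,\mD)$. It does not follow from differentiability, which concerns only sequential colimits (Example \ref{counter}). So Theorem \ref{main} proves Heine's statement for every $\mD$ for which it is true, and (1) is the form that holds for all $\mD$.

\subsubsection*{Relation to other work}

The theorem and its axioms are due to Heine \cite{Heine}, whose proof is the only other one we know. We use his definitions but none of the results of that paper. Our inputs are general enriched category theory, the delooping theorem, and the Gray smash product together with the centrality of $S^2$. The centrality is due to Masuda \cite{Masuda}, see also Gepner--Heine \cite{GH}, and is already needed to state the theorem.

Several steps have precedents. The lifting of excisive functors to spectra is modelled on Lurie \cite[Proposition 1.4.2.22]{HA}. Heine proves it for bioriented functors by the same argument \cite[\S 6.3]{Heine} and uses it at the end of his proof to refine an adjunction that he has already constructed. He obtains the necessary enriched transformation from categories of enriched presheaves \cite[\S 4.4]{Heine}. Lemma \ref{stable} is the symmetry argument of Voevodsky \cite{Voevodsky} and Robalo \cite{Robalo}, as applied to categorical spheres in \cite[\S 5.2]{Heine}. Lemma \ref{telescope} is the classical formula for spectrification; compare \cite{Hovey} and \cite[\S 6.1]{Heine}. Comma objects of lax morphisms were studied by Lack \cite{Lack} and Bourke \cite{Bourke}, and related limits of $(\infty,1)$-categories by Ko \cite{Ko}. For enriched functors as models of spectra see \cite{DRO}.

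What is new here is to lift the homology theory itself at the outset, and to obtain the coherence from a comma category. This removes the construction and computation of excisive approximations, the analysis of their local equivalences, the generators of $\Sp(\mD)$, and the closure of homology theories under colimits. It also produces the bioriented adjunction directly.

\subsubsection*{Notation and terminology}

A category is an $(\infty,1)$-category and an $\infty$-category is an $(\infty,\infty)$-category. Modules and functor categories are formed in a sufficiently large universe. We write $\PrL$ for the category of presentable categories and left adjoint functors, and $R_*$ and $A^*$ for postcomposition with $R$ and precomposition with $A$. All oriented, antioriented and bioriented categories and functors are reduced.

\section{Higher categorical foundations}\label{foundations}

This section lists the facts that we quote. Throughout, $\mV = (\infty\Cat_*, \wedge)$ is the presentably monoidal category of based $\infty$-categories under the Gray smash product \cite{Campion, GH, Masuda}. Its unit is $S^0$. Modules are categories with an action of $\mV$, which we also write as $\wedge$.

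\subsection{Enriched categories}

We work in Lurie's model of enrichment \cite[\S 4.2.1]{HA}, as developed in \cite{HeineEq, HeineBi}. A right module $\mM$ has spaces of multimorphisms $\Map(M \wedge X_1 \wedge \dots \wedge X_k, M')$. A weakly enriched category is a category with abstract multimorphism spaces of this shape and a coherent composition. It is a module if these spaces are corepresentable, compatibly with iteration. The following facts hold equally for right modules, left modules and bimodules.

\begin{enumerate}
\item[(E1)] Weakly enriched categories form a 2-category that contains the $\mV$-enriched categories as a full subcategory. It has limits and cotensors, which are formed on underlying categories and multimorphism spaces. Its morphisms between modules are the lax linear functors. These have assembly maps $F(M) \wedge X \to F(M \wedge X)$, and they are linear if the assembly maps are equivalences \cite{HeineEq, HeineBi}.

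\item[(E2)] If a linear functor has a right adjoint, the adjunction lifts to this 2-category \cite[Corollary 7.3.2.7]{HA}. The right adjoint preserves cotensors, as one sees by passing to right adjoints in the linearity constraint.
\end{enumerate}

In this language, oriented, antioriented and bioriented functors are the lax right linear, lax left linear and lax bilinear functors. A presentable bioriented category is a bimodule in $\PrL$. A full subcategory of a bimodule is a bioriented category in the generalized sense of \cite[\S 4.2]{Heine}, with multimorphism spaces $\Map(K \wedge M \wedge L, M')$. We omit the word generalized.

\begin{notation}
For a right module $\mN$ let $\Fun(\mV,\mN)$ be the category of oriented functors $\mV \to \mN$.
\end{notation}

\begin{enumerate}
\item[(E3)] The right module $\mV$ is free on $S^0$. That is, $E \mapsto E \wedge (-)$ identifies $\mN$ with the full subcategory of linear functors in $\Fun(\mV,\mN)$.

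\item[(E4)] If $\mN$ is a bimodule, so is $\Fun(\mV,\mN)$, by the formula
$$(K \wedge F \wedge L)(X) = K \wedge F(L \wedge X).$$
The embedding of (E3) is bilinear, and so is postcomposition with a bilinear functor. For a left module $\mO$, antioriented functors $\mO \to \Fun(\mV,\mN)$ are the same as bioriented functors $\mO \times \mV \to \mN$ \cite{HeineBi}.
\end{enumerate}

\subsection{Categorical spheres}

Let $S^1 = B\bN$ and $S^n = (S^1)^{\wedge n}$. In a presentable right module, $\Omega$ denotes the right adjoint of $(-) \wedge S^1$. Our convention for the Gray product is that of \cite{GH}, which is opposite to that of \cite{Masuda}.

\begin{enumerate}
\item[(S1)] The functor $\Omega: \mV \to \mV$ forms the endomorphisms of the base point and preserves small filtered colimits \cite[Chapter 3]{Masuda}, \cite{GH}.

\item[(S2)] The delooping functor $B^n$ from $\bE_n$-monoidal $\infty$-categories to $\mV$ is fully faithful and left adjoint to $\Omega^n$. In particular $S^n \simeq B^n\Free_{\bE_n}(*)$ \cite[\S 6.3]{GepHau}, \cite[Chapter 3]{Masuda}.

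\item[(S3)] Suspension is bilinear up to a twist by the total duality. Hence its square is a bilinear functor $\sigma: \mV \to \mV$ with $\sigma(S^0) = S^2$ \cite[Chapter 4]{Masuda}, \cite{GH}.
\end{enumerate}

As a right linear functor $\sigma$ is $S^2 \wedge (-)$, and as a left linear functor it is $(-) \wedge S^2$. Comparing the two gives the twist
$$\beta_X: S^2 \wedge X \simeq X \wedge S^2.$$

\begin{notation}\label{sigma}
For a bimodule $\mM$ let $\sigma_\mM$ be the bilinear endofunctor $\mM \otimes_\mV \sigma$ of $\mM \simeq \mM \otimes_\mV \mV$. Here the relative tensor product is formed in categories. The underlying functor of $\sigma_\mM$ is $(-) \wedge S^2$, and its right linearity constraint at $(M,X)$ is $M \wedge \beta_X$. By construction $\sigma_\mM$ is natural in bilinear functors.

If $\mM$ is presentable, $\omega$ denotes the right adjoint of $\sigma_\mM$. By (E2) it is a bioriented refinement of $\Omega^2$.
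\end{notation}

\section{Assembly maps}

In this section we construct the comma module of a lax linear functor and draw two consequences.

\subsection{The comma module}

\begin{lemma}\label{comma}
Let $F: \mM \to \mN$ be a lax linear functor of right modules. Let $\mP$ be the category of triples $(N, M, f: N \to F(M))$, with projections $q: \mP \to \mN$ and $p: \mP \to \mM$.
\begin{enumerate}
\item $\mP$ is a right module and $p,q$ are linear. The tensor of $(N,M,f)$ with $X$ is
$$\big(N \wedge X,\ M \wedge X,\ N \wedge X \xrightarrow{f \wedge X} F(M) \wedge X \to F(M \wedge X)\big).$$
\item A lax linear functor $\mL \to \mP$ from a right module $\mL$ is the same as a pair of lax linear functors $A: \mL \to \mN$, $B: \mL \to \mM$ with a transformation $A \to FB$. It is linear if and only if $A$ and $B$ are.
\end{enumerate}
The same holds for bimodules.
\end{lemma}

\begin{proof}
Form $\mP = \mN^{[1]} \times_{\mN} \mM$ in the 2-category of (E1), using evaluation at the target and $F$. This gives the first assertion of (2). Let $X = X_1 \wedge \dots \wedge X_k$. The space of multimorphisms $((N,M,f),X_1,\dots,X_k) \to (N',M',f')$ is
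$$\Map(N \wedge X, N') \times_{\Map(N \wedge X, F(M'))} \Map(M \wedge X, M').$$
The left map composes with $f'$. The right map applies $F$ and precomposes with the map $N \wedge X \to F(M \wedge X)$ displayed in (1). So the triple in (1) corepresents this space, and $p,q$ preserve the corepresenting objects.

The functor $(q,p)$ is conservative. Hence these objects are compatible with iteration, as they are in $\mN$ and $\mM$. For the same reason linearity of a functor to $\mP$ is detected by $(q,p)$. For bimodules replace $(-) \wedge X$ by $K \wedge (-) \wedge X$ throughout.
\end{proof}

\subsection{Evaluation and double suspension}

The first consequence is a case of the enriched Yoneda lemma.

\begin{lemma}\label{yoneda}
Let $\mN$ be a right module. The embedding $\mN \to \Fun(\mV,\mN)$, $E \mapsto E \wedge (-)$, is left adjoint to evaluation at $S^0$. The counit at $F$ is the assembly map $F(S^0) \wedge X \to F(X)$.
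\end{lemma}

\begin{proof}
Let $\mP$ be the comma module of $F$. By Lemma \ref{comma}, a transformation $E \wedge (-) \to F$ is a linear functor $\mV \to \mP$ lying over $(E \wedge (-), \id)$. By (E3) this is an object of $\mP$ lying over $(E,S^0)$, that is, a map $E \to F(S^0)$. The formula for tensors in $\mP$ identifies the counit.
\end{proof}

\begin{lemma}\label{assembly}
Let $F: \mM \to \mN$ be a bioriented functor of bimodules. The assembly maps $F(M) \wedge S^2 \to F(M \wedge S^2)$ underlie a bioriented transformation $\sigma_\mN F \to F \sigma_\mM$.
\end{lemma}

\begin{proof}
Let $\mP$ be the comma bimodule of $F$ and $\lambda: q \to Fp$ the tautological transformation. Let $s: \mM \to \mP$ be the bioriented functor $M \mapsto (F(M),M,\id)$. Since $p$ and $q$ are bilinear, we can form
$$\sigma_\mN F = \sigma_\mN\, q\, s \simeq q\, \sigma_\mP\, s \xrightarrow{\ \lambda\ } F p\, \sigma_\mP\, s \simeq F \sigma_\mM\, p\, s = F \sigma_\mM.$$
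Its component at $M$ is the third entry of the triple $s(M) \wedge S^2$, which is the assembly map.
\end{proof}

\begin{corollary}\label{theta}
Let $\mD$ be a presentable bioriented category. There is an antioriented transformation $\theta: \id \to \omega_* \sigma^*$ of endofunctors of $\Fun(\mV,\mD)$ such that
$$\theta_F: F \to \omega F \sigma$$
is adjoint at each $X$ to the assembly map $F(X) \wedge S^2 \to F(X \wedge S^2)$.
\end{corollary}

\begin{proof}
Let $\mV$ act on $\mM = \Fun(\mV,\mD) \times \mV$ from the left through the first factor and from the right through the second. Then $\sigma_\mM = \id \times \sigma$, and $\ev: \mM \to \mD$ is bioriented by (E4). Lemma \ref{assembly} gives a transformation $\sigma_\mD \circ \ev \to \ev \circ (\id \times \sigma)$. Pass to its adjoint $\ev \to \omega \circ \ev \circ (\id \times \sigma)$ and apply (E4).
\end{proof}

\section{Stability}\label{stability}

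In this section $\mD$ is a presentable bioriented category. We show that $S^2$ acts invertibly on spectra in $\mD$, and we compute $\Omega^\infty(E \wedge X)$.

\subsection{Spectrum objects}

\begin{definition}
The bioriented category $\Sp(\mD)$ is the limit of the tower
$$\dots \xrightarrow{\omega} \mD \xrightarrow{\omega} \mD \xrightarrow{\omega} \mD.$$
We write $E \mapsto E_n$ for the projections and $\Omega^\infty(E) = E_0$. Categorical spectra are the objects of $\Sp(\mV)$.
\end{definition}

This tower is the even, and hence cofinal, part of the tower of endomorphism functors used in \cite{Heine}. Our $E_n$ is the term of degree $2n$ there.

\begin{remark}\label{colimit}
The limit $\Sp(\mD)$ is also the colimit of $\mD \xrightarrow{\sigma_\mD} \mD \xrightarrow{\sigma_\mD} \dots$ among bimodules in $\PrL$. Indeed, this colimit is formed in $\PrL$ \cite[\S 4.3.3]{HA}, so its underlying category is the limit of the right adjoints \cite[\S 5.5.3]{HTT}. The projections are right adjoint to bilinear functors, so they are bioriented and preserve cotensors. Moving $K$ and $X$ to the target as cotensors gives
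\begin{equation}\label{maps}
\Map(K \wedge E \wedge X, E') \simeq \lim_n \Map(K \wedge E_n \wedge X, E'_n).
\end{equation}
By (E1) the colimit is therefore the limit as a bioriented category. In particular $\Sp(\mD)$ is presentable.
\end{remark}

\begin{lemma}\label{stable}
The functor $(-) \wedge S^2: \Sp(\mD) \to \Sp(\mD)$ is an equivalence.
\end{lemma}

\begin{proof}
By (S2) we have $\pi_0\Map_\mV(S^4,S^4) = \pi_0\Free_{\bE_4}(*) = \bN$, and the class $k$ acts on $\pi_0\Free_{\bE_4}(*)$ as multiplication by $k$. So every automorphism of $S^4$ is homotopic to the identity. This applies to $\beta_{S^2}$.

By Remark \ref{colimit} our functor is induced by a map from the sequence $\mD \to \mD \to \dots$ to itself. The components of this map are $(-) \wedge S^2$, and its squares are filled by the linearity constraint $(-) \wedge \beta_{S^2}$ of $\sigma_\mD$. A map of sequences is determined by its components and squares, so we may replace these fillers by identities. The result is the canonical map from the sequence to its shift, which induces an equivalence on colimits.
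\end{proof}

\subsection{Spectrification}

\begin{definition}
We call $\mD$ differentiable if $\Omega: \mD \to \mD$ preserves sequential colimits.
\end{definition}

\begin{notation}
A prespectrum $Y$ is a sequence of objects $Y_n \in \mD$ with bonding maps $b_n: Y_n \to \omega Y_{n+1}$. Colimits of prespectra are formed degreewise, and spectra are the prespectra whose bonding maps are equivalences. We set
$$\tel(Y) = \colim(Y_0 \to \omega Y_1 \to \omega^2 Y_2 \to \dots),$$
so that $\tel(E) \simeq \Omega^\infty(E)$ for a spectrum $E$.

For a spectrum $E$ and $X \in \mV$ let $E_\bullet \wedge X$ be the prespectrum with bonding maps $E_n \wedge X \simeq \omega(E_{n+1}) \wedge X \to \omega(E_{n+1} \wedge X)$, given by the assembly maps of $\omega$. The assembly maps of the projections form a map of prespectra $u: E_\bullet \wedge X \to E \wedge X$.
\end{notation}

\begin{lemma}\label{telescope}
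If $\mD$ is differentiable, $u$ induces an equivalence $\tel(E_\bullet \wedge X) \simeq \Omega^\infty(E \wedge X)$.
\end{lemma}

\begin{proof}
For a prespectrum $Y$ and a spectrum $Z$ we have $\Map(Y,Z) \simeq \lim_n \Map(Y_n,Z_n)$. So (\ref{maps}) says that $u$ is initial among maps from $E_\bullet \wedge X$ to spectra. It suffices to construct, for any $Y$, an initial map to a spectrum that is inverted by $\tel$.

Let $\Theta Y$ be the prespectrum with terms $\omega Y_{n+1}$ and bonding maps $\omega b_{n+1}$. The $b_n$ form a map $Y \to \Theta Y$. It is inverted by $\tel$, by cofinality. It is also inverted by $\Map(-,Z)$ for every spectrum $Z$, because the two towers computing the mapping spaces interleave:
$$\dots \to \Map(Y_{n+1},Z_{n+1}) \xrightarrow{\ \omega\ } \Map(\omega Y_{n+1},Z_n) \xrightarrow{\ b_n^*\ } \Map(Y_n,Z_n) \to \dots$$
Since $\omega$ preserves sequential colimits, so does $\tel$. Hence $\tel$ and $\Map(-,Z)$ both invert the map
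$$Y \to Y' = \colim(Y \to \Theta Y \to \Theta^2 Y \to \dots).$$
Finally $Y'$ is a spectrum, as its $n$-th bonding map is the composite of equivalences
$$\colim_k\, \omega^k Y_{n+k} \simeq \colim_k\, \omega^{k+1} Y_{n+k+1} \simeq \omega(\colim_k\, \omega^k Y_{n+k+1}). \qedhere$$
\end{proof}

\section{Categorical Brown representability}

In this section we state the axioms, lift excisive functors to spectra, and prove the theorem. As before, $\mD$ is a presentable bioriented category.

\subsection{Categorical homology theories}\label{theories}

The oriented pushout of $0 \leftarrow X \to 0$ is $X \wedge S^1$, and the oriented pullback of $0 \to Y \leftarrow 0$ is $\Omega Y$. So the excision axiom of \cite{Heine} reads as follows.

\begin{definition}
An oriented functor $F: \mV \to \mD$ is excisive if for every $X$ the adjoint $a_X: F(X) \to \Omega F(X \wedge S^1)$ of the assembly map is an equivalence. Let $\Exc(\mV,\mD) \subset \Fun(\mV,\mD)$ be the full bioriented subcategory of excisive functors.
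\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item An oriented functor $F: \mV \to \mD$ is excisive if and only if $\theta_F$ is an equivalence.
\item If $F$ is excisive and $A: \mV \to \mV$ is right linear, then $FA$ is excisive.
\item Let $R$ be right adjoint to a right linear functor between presentable bioriented categories. Then $RF$ is excisive if and only if $R$ inverts the maps $a_X$. In particular $R_*$ preserves excisive functors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Consider the maps
$$F(X) \xrightarrow{a_X} \Omega F(X \wedge S^1) \xrightarrow{\Omega a_{X \wedge S^1}} \Omega^2 F(X \wedge S^2) \xrightarrow{\Omega^2 a_{X \wedge S^2}} \Omega^3 F(X \wedge S^3).$$
The composite of the first two is $\theta_F(X)$, and that of the last two is $\Omega\,\theta_F(X \wedge S^1)$. The claim follows from the two-out-of-six property.

(2): The map $a_X$ for $FA$ identifies with $a_{A(X)}$.

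(3): By (E2) we have $R\Omega \simeq \Omega R$, and this identifies the map $a_X$ for $RF$ with $R(a_X)$.
\end{proof}

\begin{construction}\label{lift}
By the definition of $\Sp(\mD)$, an oriented functor $\mV \to \Sp(\mD)$ is a sequence of oriented functors $G_n: \mV \to \mD$ with oriented equivalences $G_n \simeq \omega G_{n+1}$. For excisive $F$ let $\bar{F}: \mV \to \Sp(\mD)$ be given by
$$\bar{F}_n = F\sigma^n = F(S^{2n} \wedge (-)), \qquad \theta_{F\sigma^n}: F\sigma^n \simeq \omega F \sigma^{n+1}.$$
The coefficient spectrum of $F$ is $\nu(F) = \bar{F}(S^0)$. Its terms are the $F(S^{2n})$, and its bonding maps are adjoint to the assembly maps of $F$. By Corollary \ref{theta}, both $F \mapsto \bar{F}$ and $\nu$ are antioriented functors.

The bonding equivalences of $\bar{F}$ are oriented. So the assembly maps $F(S^{2n}) \wedge X \to F(S^{2n} \wedge X)$ of the functors $\bar{F}_n$ form a map of prespectra $\nu(F)_\bullet \wedge X \to \bar{F}(X)$. Applying $\tel$ gives a map
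\begin{equation}\label{spherical}
\colim_n\, \Omega^{2n}(F(S^{2n}) \wedge X) \to F(X).
\end{equation}
On the $n$-th stage it is
$$\Omega^{2n}(F(S^{2n}) \wedge X) \to \Omega^{2n}F(S^{2n} \wedge X) \simeq \Omega^{2n}F(X \wedge S^{2n}) \simeq F(X).$$
\end{construction}

\begin{definition}
An excisive functor $F$ is spherical if (\ref{spherical}) is an equivalence for every $X$. A categorical homology theory is a spherical excisive functor that preserves small filtered colimits.
\end{definition}

This is the definition of \cite[\S 6.2]{Heine}. The summary in \cite[\S 2]{Heine} displays the individual stages of (\ref{spherical}). It has to be read in the colimit, since the stage $n=0$ is in general not an equivalence even for represented functors.

\subsection{The representability theorem}

\begin{proposition}\label{lifting}
Postcomposition with $\Omega^\infty$ is an equivalence of bioriented categories
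$$\Omega^\infty_*: \Exc(\mV,\Sp(\mD)) \to \Exc(\mV,\mD).$$
The antioriented functor underlying its inverse is $F \mapsto \bar{F}$.
\end{proposition}

\begin{proof}
By Lemma \ref{closure} the functors $\omega_*$ and $\sigma^*$ restrict to $\Exc(\mV,\mD)$, and there $\theta$ is an equivalence $\id \simeq \omega_*\sigma^* = \sigma^*\omega_*$. So $\omega_*$ is an autoequivalence of $\Exc(\mV,\mD)$.

The projections $\Sp(\mD) \to \mD$ are jointly conservative and right adjoint to bilinear functors. By Lemma \ref{closure} (3), a functor to $\Sp(\mD)$ is therefore excisive if and only if all its components are. Thus
$$\Exc(\mV,\Sp(\mD)) \simeq \lim\big(\dots \xrightarrow{\omega_*} \Exc(\mV,\mD) \xrightarrow{\omega_*} \Exc(\mV,\mD)\big).$$
This is a tower of equivalences, so $\Omega^\infty_*$ is an equivalence on underlying categories.

The functor $\Omega^\infty_*$ is bioriented by (E2) and (E4). For excisive $G, G': \mV \to \Sp(\mD)$ and $K,L \in \mV$ we have
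$$\Map(K \wedge G \wedge L, G') \simeq \Map(G \wedge L, {}^K G').$$
Here $G \wedge L$ is obtained by precomposing with $L \wedge (-)$, and ${}^K G'$ by postcomposing with the right adjoint of $K \wedge (-)$. Both operations preserve excisive functors by Lemma \ref{closure}, and both commute with $\Omega^\infty_*$. So $\Omega^\infty_*$ is an equivalence on all multimorphism spaces. Finally $F \mapsto \bar{F}$ is an antioriented section of $\Omega^\infty_*$, hence its inverse.
\end{proof}

\begin{theorem}\label{brown}
Let $\mD$ be a presentable differentiable bioriented category.
\begin{enumerate}
\item The antioriented functor $\nu: \Exc(\mV,\mD) \to \Sp(\mD)$ refines to a bioriented functor with a fully faithful bioriented left adjoint $\Psi: E \mapsto \Omega^\infty(E \wedge (-))$. An excisive functor $F$ lies in the essential image of $\Psi$ if and only if $\bar{F}$ is linear, if and only if $F$ is spherical.
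\item If every $\Psi(E)$ preserves small filtered colimits, the adjunction restricts to $\Fil\Exc(\mV,\mD)$ and induces an equivalence of bioriented categories $\Sp(\mD) \simeq \mH(\mD)$.
\item The hypothesis of (2) holds if $\Omega: \mD \to \mD$ preserves small filtered colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The embedding $\Sp(\mD) \to \Fun(\mV,\Sp(\mD))$, $E \mapsto E \wedge (-)$, is bilinear by (E4) and left adjoint to $\ev_{S^0}$ by Lemma \ref{yoneda}. By (E2) this is a bioriented adjunction. Its unit is an equivalence of left linear functors, so the antioriented structure on $\ev_{S^0}$ is the usual one.

A linear functor $G: \mV \to \Sp(\mD)$ is excisive. Indeed, $\theta_G(X)$ identifies with the unit $G(X) \to \omega(G(X) \wedge S^2)$, which is an equivalence by Lemma \ref{stable}. So we obtain bioriented functors
$$\Sp(\mD) \rightleftarrows \Exc(\mV,\Sp(\mD)) \simeq \Exc(\mV,\mD),$$
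where the equivalence is Proposition \ref{lifting}. The composite left adjoint is $\Psi$, and the composite right adjoint refines $F \mapsto \bar{F}(S^0) = \nu(F)$. The unit is an equivalence, so $\Psi$ is fully faithful. Its essential image consists of those $F$ for which $\bar{F}$ is linear, or equivalently for which the counit $\Psi\nu(F) \to F$ is an equivalence.

By Lemma \ref{yoneda} this counit is obtained at $X$ by applying $\Omega^\infty$ to the assembly map $\nu(F) \wedge X \to \bar{F}(X)$. The composite
$$\nu(F)_\bullet \wedge X \xrightarrow{\ u\ } \nu(F) \wedge X \to \bar{F}(X)$$
consists of the assembly maps of the functors $\bar{F}_n$. So it is the map of prespectra in Construction \ref{lift}. Since $\tel(u)$ is an equivalence by Lemma \ref{telescope}, the counit at $X$ is the map (\ref{spherical}). This proves (1).

(2): The full subcategory $\Fil\Exc(\mV,\mD)$ contains the image of $\Psi$, so the adjunction restricts to it. By (1) that image is $\mH(\mD)$.

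(3): If $\Omega$ preserves small filtered colimits, these are formed degreewise in $\Sp(\mD)$. So they are preserved by $\Omega^\infty$, and $E \wedge (-)$ preserves all small colimits.
\end{proof}

Corollary \ref{maincor} follows by (S1).

\subsection{The filtered colimit axiom}

The following example is not needed for the proof. It shows that the hypothesis in Theorem \ref{brown} (2) cannot be omitted.

\begin{example}\label{counter}
Let $\mA$ be the category of ordinary spectra and $\mA'$ the full subcategory of $\aleph_2$-compact objects. The category $\mB = \mathrm{Ind}_{\aleph_1}(\mA')$ is stable and presentable. The restricted Yoneda functor $\Phi: \mA \to \mB$ is exact and preserves $\aleph_2$-filtered colimits. It preserves countable sums in $\mA'$ by \cite[Proposition 5.3.5.14]{HTT}. It then preserves countable sums in $\mA$, because every countable family is an $\aleph_2$-filtered colimit of families in $\mA'$. So $\Phi$ preserves sequential colimits.

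Let $a = H\bZ[-1]$ and let $I$ be a set of cardinality $\aleph_1$. The map
$$c: \textstyle\bigoplus_I \Phi(a) \to \Phi(\bigoplus_I a)$$
is not an equivalence. Its source is the objectwise colimit of the presheaves $\Phi(\bigoplus_J a)$ over countable $J \subset I$, and the identity of $\bigoplus_I a \in \mA'$ factors through no countable subsum.

Let $\mC$ be the category of triples $(x \in \mA,\, b \in \mB,\, \Phi(x) \to b)$, and $\mD \subset \mC$ the full subcategory where $x$ is connective. Both are pointed and accessible. Both have colimits, given by
$$\colim_i\,(x_i,b_i) = \big(\colim\, x_i,\ \ \colim\, b_i \amalg_{\colim\, \Phi(x_i)} \Phi(\colim\, x_i)\big),$$
so they are presentable. Let $\mV$ act on both sides of $\mD$ through the classifying space functor to pointed spaces, which is a monoidal left adjoint \cite{GH}. Then $\Omega$ is the usual loop functor $(x,b) \mapsto (\tau_{\geq 0}(x[-1]), b[-1])$. Sequential colimits in $\mD$ are formed componentwise, so $\mD$ is differentiable. Since $\Phi(x) \simeq \colim_n \Phi(\tau_{\geq -n}x)$, we have $\Sp(\mD) \simeq \mC$, with $\Omega^\infty(x,b) = (\tau_{\geq 0}x, b)$.

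Take $E = (a,0)$. Then $\Psi(E)(J_+) = \Omega^\infty(\bigoplus_J E)$ vanishes for finite $J \subset I$, whereas
$$\Psi(E)(I_+) = (0, \mathrm{cofib}(c)) \neq 0.$$
So $\Psi(E)$ does not preserve the filtered colimit $I_+ = \colim_J J_+$. By Theorem \ref{brown} (1), the spectrum $E$ is not the coefficient spectrum of any object of $\mH(\mD)$.
\end{example}

\end{document}
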